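\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Sharp Schauder-type estimates for local and nonlocal\\ parabolic systems with rough symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic system $\partial_tu+\A(t,x,D)u=F$, where the matrix symbol $\A$ has order $s>0$ and is measurable in $t$. We determine the regularity of $\A$ required by the scale-invariant Schauder estimate of Chen, Hu and Nguyen. For every H\"older exponent $\sigma>0$ we find the optimal time-uniform condition in $x$; for $\sigma>s$ it is $C^{\sigma-s}$. The constant grows like $e^{CT}$, which is also optimal. Coercivity is replaced by stability of the frozen system, and smoothness in $\xi$ by a weighted Wiener condition. The symbol may lose its regularity at $t=0$ at the critical rate.

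For merely continuous symbols there are two sharp thresholds. The estimate for data in $\dot B^0_{\infty,\infty}$ holds under the Dini condition. For symbols of H\"ormander class in $\xi$, the $L^\infty$ estimate holds under the square Dini condition.
\end{abstract}

\section{Introduction}

This paper concerns the regularity which a parabolic Schauder estimate requires of the coefficients. For the heat equation $\partial_tu=\Delta u$, the Gaussian kernel gives, for every $\sigma>0$,
\begin{equation}\label{heat}
\sup_{t>0}\big(\|u(t)\|_{L^\infty}+t^{\sigma/2}\|u(t)\|_{\dot C^\sigma}\big)\lesssim\|u_0\|_{L^\infty}.
\end{equation}
Both sides are scale invariant, so estimates of this form are suited to quasilinear equations with critical data. We consider, for $u:(0,T)\times\R^d\to\mathbb C^N$ and $T<\infty$, the general system
\begin{equation}\label{eq}
\partial_tu+\LL_su=F,\qquad u|_{t=0}=u_0,\qquad \LL_s=\A(t,x,D),
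\end{equation}
where $\A(t,x,\xi)\in\mathbb C^{N\times N}$ is a Borel symbol of order $s>0$.

Chen, Hu and Nguyen \cite[Theorems 1.1 and 1.2]{CHN} proved the analogue of \eqref{heat} for \eqref{eq}, with $\sigma=m+\kappa$, critical forcing terms, and the constant $e^{CT\log(T+2)}$. Their symbol is symmetric, satisfies $\A\ge c_0|\xi|^s$, and has $d+m+s+2$ derivatives in both $x$ and $\xi$. In \cite[Theorem 1.1]{CHN1} they replaced $L^\infty$ by $\dot C^b$ with $0<b<s$. There the symbol is coercive and has $d+s+2$ derivatives in $\xi$. Its $\dot C^{m+\kappa}$ norm in $x$ may blow up at $t=0$ at the critical rate, provided that the weighted norm is small. Logarithmic and $L^p$ variants for smooth symbols are in \cite{CHN2}. We treat the whole range $0\le b<s$ and find out which hypotheses are needed.

Our setting is as follows.

\smallskip\noindent
1) Fix $0\le b<s$, $\sigma>b$, and $0<\eps\le1$ with $\eps<s-b$. Let $\chi$ be smooth, radial and nonincreasing, with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. For $k\in\mathbb Z$ put
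\[
\varphi=\chi-\chi(2\,\cdot),\qquad S_k=\chi(2^{-k}D),\qquad \Delta_k=\varphi(2^{-k}D),\qquad z_k=t2^{ks}.
\]
2) For $a(\xi)=\int\check a(y)e^{-iy\cdot\xi}dy$ and $\langle y\rangle=1+|y|$, let
\[
\|a\|_W=\|\langle y\rangle^\eps\check a\|_{L^1},\qquad \|a\|_{H^\nu}=\|\langle y\rangle^\nu\check a\|_{L^2},\qquad \nu=\tfrac d2+2\eps .
\]
Both spaces are Banach algebras, and $H^\nu\subset W$. We take $X=W$, except in Theorem \ref{thm3} ii), and set $\|B\|_\MM=\sup_j2^{-js}\|\varphi B(2^j\cdot)\|_X$. Let $\Phi_x(t,\tau,\xi)$ solve $\partial_t\Phi_x+\A(t,x,\xi)\Phi_x=0$ with $\Phi_x(\tau,\tau,\xi)=\mathrm{Id}$. We always assume that
\begin{gather}
\|\A(t,x,\cdot)\|_\MM\le M,\tag{A1}\\
|\Phi_x(t,\tau,\xi)|\le Me^{-c_0(t-\tau)|\xi|^s}\qquad(0\le\tau\le t\le T).\tag{A2}
\end{gather}
3) Let $\A_k=S_{k-3}\A$, where $S_{k-3}$ acts in $x$. We measure the regularity in $x$ by
\[
e_k(t)=\sup_x\|(\A-\A_k)(t,x,\cdot)\|_\MM,\qquad
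\mu(t)=\sum_{z_k<1}z_k^{\eps/s}e_k(t)+\sum_{z_k\ge1}z_k^{1-\sigma/s}e_k(t).
\]
For $\sigma>s$, $\mu(t)$ is essentially the oscillation of $\A(t)$ at the scale $t^{1/s}$. The critical regularity condition is that, for all $t\le T$,
\begin{equation}\tag{A3}
K\ge\begin{cases}
\sup_{z_k\ge1}z_k^{\sigma/s-1}e_k(t),&\sigma>s,\\
\sum_{z_k\ge1}\log(2+z_k)\,e_k(t),&\sigma=s,\\
\sum_{z_k\ge1}z_k^{1-\sigma/s}e_k(t),&\sigma<s.
\end{cases}
\end{equation}
For $\sigma>s$ it holds if $t^{(\sigma-s)/s}\|\A(t)\|_{\dot C^{\sigma-s}_x(\MM)}$ is bounded.

\smallskip\noindent
4) With $w_k(t)=2^{kb}(1+z_k)^{(\sigma-b)/s}$, define
\begin{align*}
\|u\|_T&=\sup_{t\le T}\sup_kw_k\|\Delta_ku(t)\|_{L^\infty}\sim\sup_{t\le T}\big(\|u(t)\|_{\dot B^b_{\infty,\infty}}+t^{\frac{\sigma-b}s}\|u(t)\|_{\dot B^\sigma_{\infty,\infty}}\big),\\
\D_T(F)&=\sup_k2^{kb}\int_0^{T\wedge2^{-ks}}\|\Delta_kF\|_{L^\infty}dt+\sup_{t\le T,\ z_k\ge1}2^{-ks}w_k\|\Delta_kF(t)\|_{L^\infty},\\
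\D'_T(F)&=\sup_k\int_0^{T\wedge2^{-ks}}\|\nabla^bS_kF\|_{L^\infty}dt\qquad(\text{for integer }b).
\end{align*}
The force $F$ is integrable in time with values in $\mathcal S'$. We call $u$ a solution if
\begin{equation}\label{sol}
u(t)=u_0+\int_0^t(F-\LL_su)\,d\tau\quad\text{in }\mathcal S',\qquad \LL_su=\sum_k\A(t,x,D)\Delta_ku .
\end{equation}

Our first result allows the symbol to degenerate at $t=0$.

\begin{theorem}\label{thm1}
Assume {\rm(A1)--(A3)}. There are constants $C$ and $\eps_0$, depending only on $d,N,s,b,\sigma,\eps,M,c_0,K$, with $\eps_0=0$ if $b=0$ and $\eps_0>0$ if $b>0$, such that the following holds. Suppose that
\[
\I(T):=\int_0^T(\mu(t)-\eps_0)_+\frac{dt}t<\infty .
\]
i) If $\|u_0\|_{\dot B^b_{\infty,\infty}}+\D_T(F)<\infty$, then \eqref{eq} has a unique solution with $\|u\|_T<\infty$, and
\begin{equation}\label{main1}
\|u\|_T\le Ce^{C\I(T)}\big(\|u_0\|_{\dot B^b_{\infty,\infty}}+\D_T(F)\big).
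\end{equation}
ii) If $b$ is an integer, then also
\begin{equation}\label{main2}
\sup_{t\le T}\|\nabla^bu(t)\|_{L^\infty}\le Ce^{C\I(T)}\big(\|\nabla^bu_0\|_{L^\infty}+\D_T(F)+\D'_T(F)\big).
\end{equation}
\end{theorem}

For regularity that is uniform in time, we obtain the sharp form of \cite[Theorem 1.2]{CHN}.

\begin{theorem}\label{thm2}
Let $b=0$ and $\bar e_k=\sup_te_k(t)$. Assume {\rm(A1)}, {\rm(A2)} and
\begin{equation}\label{U}
K\ge\begin{cases}
\sup_{k\ge0}2^{k(\sigma-s)}\bar e_k,&\sigma>s,\\
\sum_{k\ge0}(1+k)\bar e_k,&\sigma=s,\\
\sum_{k\ge0}2^{k(s-\sigma)}\bar e_k,&\sigma<s.
\end{cases}
\end{equation}
Then the conclusions of Theorem \ref{thm1} hold with $e^{CT}$ in place of $e^{C\I(T)}$.
\end{theorem}

For bounded forces, no H\"older regularity is needed. Put
\[
\varpi(r)=\sup_t\sup_{|x-y|\le r}\|\A(t,x,\cdot)-\A(t,y,\cdot)\|_\MM,\qquad [F]_T=\|F\|_{L^1_TL^\infty}+\sup_{t\le T}t\|F(t)\|_{L^\infty}.
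\]

\begin{theorem}\label{thm3}
Let $b=0$ and $\sigma=\kappa\in(0,s)$. Assume {\rm(A1)}, {\rm(A2)} and one of the following.

\noindent i) $X=W$ and $\int_0^1\varpi(r)\frac{dr}r<\infty$. In this case let $Y=\dot B^0_{\infty,\infty}$.

\noindent ii) $X=H^\nu$ and $\int_0^1\varpi(r)^2\frac{dr}r<\infty$. In this case let $Y=BMO$.

\noindent If $u_0\in Y$ and $[F]_T<\infty$, then \eqref{eq} has a solution, unique in the class \eqref{class} below, and
\[
\|u\|_T\le Ce^{CT}\big(\|u_0\|_Y+[F]_T\big),\qquad
\sup_{t\le T}\|u(t)\|_{L^\infty}\le Ce^{CT}\big(\|u_0\|_{L^\infty}+[F]_T\big).
\]
Here $C$ depends only on $d,N,s,\kappa,\eps,M,c_0$ and $\varpi$.
\end{theorem}

These results are optimal in the following sense.

\begin{theorem}\label{thm4}
In i)--iii) we have $T=1$ and $N=2$, the symbols are trigonometric polynomials in $x$, and {\rm(A1)}, {\rm(A2)} hold uniformly over each family.

\noindent i) Let $b=0$, and let $(\beta_k)_{k\ge0}\subset[0,1]$ be nonincreasing and violate \eqref{U} for every $K$. There are symbols with $\bar e_k\lesssim\beta_k$, and solutions with $\|u_0\|_{L^\infty}+\D_1(F)+\D_1'(F)\lesssim1$, for which $\|u\|_1$ is arbitrarily large.

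\noindent ii) Let $\varpi_0\le1$ be a concave modulus of continuity with $\int_0^1\varpi_0\frac{dr}r=\infty$. There are coercive symbols $|\xi|^sa(t,x)$ with $\varpi\lesssim\varpi_0$, and solutions with $F=0$ and $\|u_0\|_{\dot B^0_{\infty,\infty}}\le1$, for which $\|\Delta_0u(1)\|_{L^\infty}$ is arbitrarily large. If $\int_0^1\varpi_0^2\frac{dr}r=\infty$, one can take $\|u_0\|_{L^\infty}\le1$. These symbols satisfy {\rm(A3)} uniformly, and $\mu(t)\lesssim\varpi_0(t^{1/s})$.

\noindent iii) Let $0\le b<s$. For $m\ge1$ there are symbols satisfying {\rm(A3)} uniformly, with $\mu\lesssim1$ and $\int_0^1\mu\frac{dt}t\lesssim m$, for which the best constant in \eqref{main1} is $\gtrsim2^m$.

\noindent iv) There is a real symmetric symbol $\A(x,\xi)$ satisfying all the hypotheses of \cite{CHN}, and a solution with $F=0$ and $\|u(t)\|_{L^\infty}=e^t\|u_0\|_{L^\infty}>0$.

\noindent v) Theorem \ref{thm1} is false for $\eps=0$, even for real scalar symbols $\A(\xi)\gtrsim|\xi|^s$.
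\end{theorem}

\begin{remark}
i) In \cite{CHN}, $F=\mathcal P_\gamma f+g$ and $\sigma=m+\kappa$ with $0<\kappa<s$. The data norm used there bounds $\|g\|_{L^1_TL^\infty}$ and gives
\[
\|\Delta_k\mathcal P_\gamma f\|_{L^\infty}\lesssim2^{ks}\min\{z_k^{-\kappa/s},z_k^{-\sigma/s}\},\qquad\|\Delta_kg\|_{L^\infty}\lesssim2^{ks}z_k^{-1-m/s}.
\]
So it controls $\D_T+\D'_T$. Theorems \ref{thm1} (with $\mu=0$) and \ref{thm2} therefore contain the estimates of \cite[Theorems 1.1 and 1.2]{CHN}. For the solution class used there, apply them on $[t_0,T]$ and let $t_0\to0$.

ii) The symbols of \cite{CHN1} satisfy $e_k\lesssim\delta\min\{z_k^{-\eta/s},z_k^{-(m+\kappa)/s}\}$, where $\delta$ is their weighted norm and $\eta$ is small. Take $\sigma=m+\kappa+b$ and $\eps>\eta$. Then $\mu\lesssim\delta$, so $\I=0$ for small $\delta$, and we recover their closed estimate. Theorem \ref{thm1} needs $s-b$ fewer derivatives in $x$, allows large $K$, and includes the endpoint $b=0$. By Theorem \ref{thm4} ii), smallness of $\mu$ is not enough at that endpoint.
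\end{remark}

\begin{remark}
i) With $X=H^\nu$ and $\eps$ small, (A1) is H\"ormander's multiplier condition with any exponent above $d/2$. With $X=W$ it also covers $\A=\int(1-\cos\xi\cdot y)\,\pi(t,x,dy)$ for arbitrary measures with $\pi(\{|y|>r\})\lesssim r^{-s}$, $s<2$, because $\|\varphi(\xi)(1-\cos\xi\cdot y)\|_W\lesssim\min\{|y|^2,|y|^\eps\}$.

ii) (A2) holds for coercive symbols, and for time-independent symbols that are parabolic in the sense of Petrovskii. For $x$-independent symbols it is necessary. Indeed, if \eqref{main1} holds from every initial time, plane waves give $|\Phi(t,\tau,\xi)|\lesssim(1+(t-\tau)|\xi|^s)^{(b-\sigma)/s}$, and the cocycle identity turns this into (A2).
\end{remark}

We now discuss other earlier work. Schauder estimates with coefficients measurable in $t$ and H\"older in $x$ are known for differential systems \cite{DZ} and for scalar operators of L\'evy type \cite{HWW}. For the latter class, Dini estimates are in \cite{DK,DJZ}. Kim \cite{Kim} treated scalar $x$-independent symbols of any order with $[d/2]+1$ derivatives. For second order equations, Dong, Kim and Lee \cite{DKL} estimated the fundamental solution under Dini mean oscillation in $x$, by a method that also applies to systems.

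Coefficients below the Dini threshold were studied for parabolic equations by Fabes, Sroka and Widman \cite{FSW}. The square Dini condition is the threshold of Coifman and Meyer \cite{CM} for the $L^p$ boundedness of pseudo-differential operators. Dong, Jung and Kim \cite{DJK} recently proved $L^p$ estimates for nonlocal operators under this condition. They show its sharpness by a lacunary construction which they credit to Liu. We do not know of an earlier $L^\infty$ estimate for systems under the square Dini condition, even for $s=2$.

The proofs borrow several ideas. From \cite{CHN} we take the device of freezing the symbol at $x_0$ and then setting $x_0=x$. Applying it to dyadic blocks is in the spirit of \cite{HWZ,HWW}. The splitting of $\LL_s$ goes back to \cite{CM,Bony}, and Lemma \ref{lemker} is a quantitative form of Wiener's localization argument. Section \ref{seccont} combines the norms of Chemin and Lerner \cite{CL} with a supremum over parabolic boxes, as in \cite{KT}.

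\step{Notations.} We write $u_k(t)=\|\Delta_ku(t)\|_{L^\infty}$ and $\tilde\varphi=\chi(\cdot/2)-\chi(4\,\cdot)$, so that $\tilde\varphi\varphi=\varphi$. Implicit constants depend only on the parameters listed in the relevant theorem, and never on $T$.

\section{Proof of the main theorems}

We use norms $\|h\|_{r,x}$ indexed by $r>0$ and $x\in\R^d$. If $X=W$, let $\|h\|_{r,x}=\|h\|_{L^\infty}$ and $q=\infty$. If $X=H^\nu$, let
\[
\|h\|_{r,x}^2=\int\langle y\rangle^{-d-2\eps}|h(x-ry)|^2dy,\qquad q=2 .
\]
They have the following properties, which are obvious in the first case and are proved in the Appendix in the second:
\begin{gather}
\int|\check a(y)|\langle y\rangle^\eps|h(x-ry)|\,dy\lesssim\|a\|_X\|h\|_{r,x},\label{P1}\\
\big\|\,y\mapsto\|h\|_{\rho,y}\big\|_{r,x}\lesssim\|h\|_{r,x}\lesssim\|h\|_{L^\infty}\qquad(\rho\le8r),\label{P2}\\
\big\|(\|\Delta_jh\|_{r,x})_{2^{-j}\le r}\big\|_{\ell^q}\lesssim\|h\|_{r,x}.\label{P3}
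\end{gather}
Steps 1--3 cover both cases and use only (A1) and (A2). From Step 4 on, $X=W$.

\step{Step 1. Splitting the operator.}
Write $\LL_s=\LL^\flat+\LL^\sharp$, where
\[
\LL^\flat u=\sum_k\A_k(t,x,D)\Delta_ku,\qquad\LL^\sharp u=\sum_k(\A-\A_k)(t,x,D)\Delta_ku .
\]
The $k$-th term of $\LL^\flat u$ has spectrum in $\{2^{k-2}\le|\xi|\le\frac94 2^k\}$. So only $|k-j|\le3$ contributes to $\Delta_j\LL^\flat u$. Applying \eqref{P1} to $\tilde\varphi B(2^k\cdot)$ gives
\begin{equation}\label{mult}
|B(D)\Delta_ku(y)|\lesssim2^{ks}\|B\|_\MM\|\Delta_ku\|_{2^{-k},y}.
\end{equation}

\begin{lemma}\label{lemosc}
Let $\omega_j(t)=\sum_{k\le j}2^{(k-j)\eps}e_k(t)$. For $j\ge k$ we have $e_j\lesssim e_k$ and $\omega_j\lesssim\omega_k\le2^{(j-k)\eps}\omega_j$. For $|k-j|\le3$,
\begin{equation}\label{osc}
\|\A(t,x,\cdot)-\A_k(t,y,\cdot)\|_\MM\lesssim\omega_j(t)\langle2^j(x-y)\rangle^\eps .
\end{equation}
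\end{lemma}

\begin{proof}
For $j>k$ we have $\A-\A_j=(1-S_{j-3})(\A-\A_k)$. Hence $e_j\lesssim e_k$, and the inequalities for $\omega_j$ follow. Next write $\A=(\A-\A_j)+\sum_{-n<l\le j}(\A_l-\A_{l-1})+\A_{-n}$, apply Bernstein's inequality, and let $n\to\infty$. This gives
\[
\|\A(t,x,\cdot)-\A(t,y,\cdot)\|_\MM\lesssim e_j+\sum_{l\le j}(e_l+e_{l-1})\min\{1,2^l|x-y|\}\lesssim\omega_j\langle2^j(x-y)\rangle^\eps .
\]
Since $e_k\le\omega_k\lesssim\omega_j$ for $|k-j|\le3$, \eqref{osc} follows.
\end{proof}

\step{Step 2. The frozen propagator.}

\begin{lemma}\label{lemker}
There is $c>0$ such that $\|\tilde\varphi\,\Phi_x(t,\tau,2^j\cdot)\|_X\lesssim e^{-c2^{js}(t-\tau)}$ for all $x$, $j$ and $\tau\le t$.
\end{lemma}

\begin{proof}
By scaling we may take $j=0$. Let $a(t,\xi)$ be $\A(t,x,\xi)$ times a cutoff in $C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $\{1/8\le|\xi|\le8\}$. Then $\|a(t)\|_X\lesssim1$. For $\xi_0\in\operatorname{supp}\tilde\varphi$ and $\delta<1/16$, put
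\[
a_\delta(t,\zeta)=\chi(\zeta)\big(a(t,\xi_0+\delta\zeta)-a(t,\xi_0)\big)=\int\check a(t,y)e^{-iy\cdot\xi_0}\chi(\zeta)\big(e^{-i\delta y\cdot\zeta}-1\big)dy .
\]
We claim that $\|a_\delta\|_X\lesssim\delta^\eps$. For $|y|\le1/\delta$ we have $\|\chi(\zeta)(e^{-i\delta y\cdot\zeta}-1)\|_X\lesssim(\delta|y|)^\eps$, so this region contributes $O(\delta^\eps\|a\|_W)$. So does the term $-1$ in the region $|y|>1/\delta$. What remains is $\chi$ times a function whose kernel has modulus $\delta^{-d}|\check a(t,y/\delta)|\mathbf 1_{|y|>1}$. The norm of that function is $\lesssim\delta^\eps\|a\|_W$ in $W$, and $\lesssim\delta^{2\eps}\|a\|_{H^\nu}$ in $H^\nu$. This proves the claim.

For $\theta\in C_c^\infty(B_1)$, the function $\Psi(t)=\theta(\zeta)\Phi_x(t,\tau,\xi_0+\delta\zeta)$ solves the linear equation
\[
\partial_t\Psi+\A(t,x,\xi_0)\Psi=-a_\delta\Psi,\qquad\Psi(\tau)=\theta\,\mathrm{Id},
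\]
in the algebra $X$. By Duhamel's formula, (A2) and Gronwall's inequality,
\[
\|\Psi(t)\|_X\lesssim\|\theta\|_X\,e^{-(4^{-s}c_0-C\delta^\eps)(t-\tau)}.
\]
Fix $\delta$ small, and write $\tilde\varphi$ as a finite sum of functions $\theta((\xi-\xi_0)/\delta)$.
\end{proof}

\step{Step 3. An integral inequality for each block.}

\begin{lemma}\label{lemcore}
Let $u$ be a solution with $\|u\|_T<\infty$. For $r\ge2^{-j}$,
\begin{equation}\label{core}
\begin{aligned}
\|\Delta_ju(t)\|_{r,x}\lesssim{}&e^{-c2^{js}t}\|\Delta_ju_0\|_{r,x}\\
&+\int_0^te^{-c2^{js}(t-\tau)}\Big(\|\Delta_j(F-\LL^\sharp u)\|_{r,x}+2^{js}\omega_j\sum_{|k-j|\le3}\|\Delta_ku\|_{r,x}\Big)d\tau .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For fixed $x_0$ we have
\[
\partial_t\Delta_ju+\A(t,x_0,D)\Delta_ju=\Delta_j(F-\LL^\sharp u)+\Delta_jR,
\]
where $R(t,y)=\sum_{|k-j|\le3}\big(\A(t,x_0,D)-\A_k(t,y,D)\big)\Delta_ku(t,y)$. By \eqref{mult} and \eqref{osc},
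\[
|R(t,x_0-2^{-j}y)|\lesssim2^{js}\omega_j\langle y\rangle^\eps\sum_{|k-j|\le3}\|\Delta_ku\|_{2^{-k},\,x_0-2^{-j}y}.
\]
Write Duhamel's formula and evaluate it at $x=x_0$. The multiplier acting on $\Delta_ju_0$ and on $\Delta_j(F-\LL^\sharp u)$ is $\tilde\varphi(2^{-j}\xi)\Phi_{x_0}$. The one acting on $R$ is $\varphi(2^{-j}\xi)\Phi_{x_0}$. By Lemma \ref{lemker}, \eqref{P1} and \eqref{P2}, $|\Delta_ju(t,x_0)|$ is bounded by the right side of \eqref{core} with $(r,x)=(2^{-j},x_0)$. Now take the norm $\|\cdot\|_{r,x}$ in the variable $x_0$, and use \eqref{P2} again.
\end{proof}

\step{Step 4. The a priori estimate.}
Assume (A3), and let $\|u\|_T<\infty$. Put $\N(t)=\|u\|_t$. For $L\ge2$, let $\N_L(t)$ be the same supremum restricted to the pairs $(\tau,k)$ with $\tau2^{ks}\le L$. By \eqref{mult} and $\eps<s-b$,
\begin{equation}\label{sharp}
\|\LL^\sharp u(t)\|_{L^\infty}\lesssim\sum_ke_k2^{ks}u_k\le t^{b/s-1}\mu(t)\N(t).
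\end{equation}
Conditions (A1) and (A3) give $\mu\lesssim1$ and $e_k\lesssim1/\log(2+z_k)$. With the definition of $\mu$ and Lemma \ref{lemosc}, this yields
\begin{equation}\label{om}
\omega_j\lesssim1/\log(2+z_j),\qquad\omega_j\lesssim\max\{1,z_j^{-\eps/s}\}\,\mu .
\end{equation}
We claim that $E_j(t):=w_j\|\Delta_j\LL^\sharp u\|_{L^\infty}+2^{js}\omega_j\N$ satisfies
\begin{equation}\label{E}
E_j\le\begin{cases}C_L\,z_j^{b/s}\mu\N/t,&z_j\le L,\\
2^{js}\big(C_L\N_L+C\N/\log L\big),&z_j>L,\end{cases}
\end{equation}
where $C$ does not depend on $L$.

The first line follows from \eqref{sharp} and \eqref{om}. In the second line, \eqref{om} handles the term with $\omega_j$. For the other term we use $2^{-js}w_j\lesssim z_j^{\sigma/s-1}t^{1-b/s}$ and
\[
t^{1-b/s}2^{ks}u_k\le z_k^{1-b/s}\N_L\quad(z_k\le L),\qquad t^{1-b/s}2^{ks}u_k\le z_k^{1-\sigma/s}\N\quad(z_k>L).
\]
There are three cases.
\begin{itemize}
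\item If $\sigma<s$, then \eqref{sharp} gives $2^{-js}w_j\|\Delta_j\LL^\sharp u\|_{L^\infty}\lesssim L^{\sigma/s-1}\N$.
\item If $\sigma=s$, the first inequality in \eqref{sharp} gives the bound $C_L\N_L+C\N\sum_{z_k>L}e_k$. The last sum is at most $K/\log L$.
\item If $\sigma>s$, note that for $k\le j-4$ the operator $\Delta_j$ annihilates both $\A_k(t,x,D)\Delta_ku$ and $\A_j(t,x,D)\Delta_ku$. So $\A-\A_k$ may be replaced by $\A-\A_j$ in these terms. By Lemma \ref{lemosc} and (A3),
\[
\|\Delta_j\LL^\sharp u\|_{L^\infty}\lesssim e_{j-3}\sum_k2^{ks}u_k\lesssim z_j^{1-\sigma/s}\sum_k2^{ks}u_k .
\]
This gives the bound $C_L\N_L+CL^{1-\sigma/s}\N$.
\end{itemize}
The claim is proved.

Let $D=\|u_0\|_{\dot B^b_{\infty,\infty}}+\D_T(F)$. Since $w_j(t)\lesssim w_j(\tau)e^{c2^{js}(t-\tau)/2}$ for $\tau\le t$, Lemma \ref{lemcore} gives
\[
w_j(t)u_j(t)\lesssim D+\int_0^te^{-c2^{js}(t-\tau)/2}E_j(\tau)\,d\tau .
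\]
By \eqref{E}, the times $\tau\le L2^{-js}$ contribute at most $C_LJ(t)$, where
\[
J(t)=\eps_0\N(t)+\int_0^t(\mu-\eps_0)_+\N\frac{d\tau}\tau .
\]
For $b>0$ we used here that $\int_0^Lz^{b/s}\frac{dz}z<\infty$. Consequently $\N_L\le CD+C_LJ$. Inserting this in the second line of \eqref{E}, we get
\[
\N(t)\le C_L\big(D+J(t)\big)+C\N(t)/\log L .
\]
Fix $L$ large and then, if $b>0$, fix $\eps_0$ small. After absorption, Gronwall's inequality gives \eqref{main1}, and hence uniqueness.

Now let $b$ be an integer. Given $t>0$, choose $j$ with $2^{-s}<z_j\le1$. Then
\begin{equation}\label{low}
u(t)-S_ju_0=\int_0^tS_j(F-\LL^\flat u-\LL^\sharp u)\,d\tau+\sum_{k>j}\Delta_ku(t).
\end{equation}
We have $\|\nabla^bS_j\LL^\flat u\|_{L^\infty}\lesssim2^{js}\N$ and $\sum_{k>j}2^{kb}u_k(t)\lesssim\N(t)$. Together with \eqref{sharp}, this gives
\begin{equation}\label{sup}
\|\nabla^bu(t)\|_{L^\infty}\lesssim\|\nabla^bu_0\|_{L^\infty}+\D'_T(F)+(1+\I(T))\|u\|_T,
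\end{equation}
and \eqref{main2} follows. The constant in \eqref{sup} does not involve (A3) when $b=0$.

\step{Step 5. Existence.}
By \eqref{mult} we have $\D_T(\LL^\flat u)\lesssim\|u\|_T$. Hence \eqref{E} with $L=2$ shows that
\begin{equation}\label{bdd}
\D_T(\LL_su)\lesssim(1+\I(T))\|u\|_T .
\end{equation}
Choose $\Lambda$ with $|\A|\le(\Lambda-1)|\xi|^s$. Join $\Lambda|\xi|^s$ to $\A$ by the two segments
\[
\theta\A+\Lambda|\xi|^s\quad(0\le\theta\le1),\qquad\A+\lambda|\xi|^s\quad(\Lambda\ge\lambda\ge0).
\]
The symbols on the first segment are coercive. On the second, the propagator is $e^{-\lambda(t-\tau)|\xi|^s}\Phi_x$. So (A1) and (A2) hold uniformly along the path, and the numbers $e_k$ do not increase. We choose $C$ and $\eps_0$ so that \eqref{main1} holds on the whole path.

For the symbol $\Lambda|\xi|^s$, Duhamel's formula defines the blocks $\Delta_ju$, Lemma \ref{lemker} bounds them, and \eqref{sol} then defines $u$. Suppose that the problem is solvable for an operator $\LL$ on the path, and let $\LL'$ be a nearby one. Consider the iteration
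\[
\partial_tu^{n+1}+\LL u^{n+1}=F+(\LL-\LL')u^n,\qquad u^{n+1}(0)=u_0 .
\]
By \eqref{main1} and \eqref{bdd}, it converges geometrically in $\|\cdot\|_T$ once the two parameters are within a fixed distance. By \eqref{sol} it then converges in $\mathcal S'$ to a solution for $\LL'$. Finitely many such steps reach $\A$. This proves Theorem \ref{thm1}.

\step{Step 6. Long times.}
Assume \eqref{U}. On any time interval of length at most $2$, with the origin moved to its left end, (A3) holds with a uniform constant. Integrating $\mu$ term by term gives
\[
\I(T)\lesssim\sum_{k<0}\big((T2^{ks})^{\eps/s}+T2^{ks}\big)+(1+T)K\lesssim1+T .
\]
Condition (A3) also holds on $[0,T]$, with a constant depending on $T$. So Theorem \ref{thm1} provides a unique solution there.

From the definition of $\D_T$ we have $\D_{T-t_0}(F(t_0+\cdot))\lesssim\D_T(F)$. Applying \eqref{main1} on $[n,n+2]\cap[0,T]$ therefore gives, by induction, $\|u(n)\|_{\dot B^0_{\infty,\infty}}\le C^{n+1}D$. For $n+1\le t\le n+2$ we have $w_k(t)\le(n+2)^{\sigma/s}w_k(t-n)$. Hence $\|u\|_T\le Ce^{CT}D$. The $L^\infty$ bound follows from \eqref{sup}. This proves Theorem \ref{thm2}.\qed

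\section{Continuous symbols}\label{seccont}

We prove the two cases of Theorem \ref{thm3} together. Let $q'$ be the exponent conjugate to $q$, so that $q'=1$ in case i) and $q'=2$ in case ii). Put
\[
D=\|u_0\|_Y+[F]_T,\qquad\bar\omega_k=\sum_{l\le k}2^{(l-k)\eps}\bar e_l .
\]
The numbers $\bar\omega_k$ dominate $\omega_k(t)$ and obey the inequalities of Lemma \ref{lemosc}. Since $\bar e_l\lesssim\varpi(2^{-l})\le2M$, Young's inequality gives $(\bar\omega_k)_{k\ge0}\in\ell^{q'}$. Hence
\[
\Omega(T):=\big\|(\bar\omega_k)_{2^{-ks}\le T}\big\|_{\ell^{q'}}\to0\qquad\text{as }T\to0,
\]
at a rate depending only on $\varpi$ and the other fixed parameters. The uniqueness class is
\begin{equation}\label{class}
\|u\|_T+\sup_{r\ge1,\,x}\Big\|\Big(2^{ks}\int_0^T\|\Delta_ku\|_{r,x}\,dt\Big)_{k\ge0}\Big\|_{\ell^q}<\infty .
\end{equation}
By \eqref{mult} and H\"older's inequality, the series $\LL^\sharp u$ converges absolutely in $L^1((0,T);\|\cdot\|_{1,x})$ for $u$ in this class.

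\step{Step 1. The estimate for smooth symbols.}
Let $T\le1$, and suppose first that $\bar e_l=0$ for all large $l$. Theorem \ref{thm2}, applied with $\sigma=s$, gives a solution with $u_k\le C_*(1+z_k)^{-1}$. Here $C_*$ depends on the smoothness of $\A$.

With $r_*=\min\{r,T^{1/s}\}$, define
\[
\Gamma_{r,x}(t)=\sum_{2^{-k}\le r_*}\bar\omega_k2^{ks}\|\Delta_ku\|_{r,x}+\sum_{2^{-k}>r_*}\bar\omega_k2^{ks}u_k .
\]
By \eqref{mult} and \eqref{P2},
\begin{equation}\label{Gam}
\|\LL^\sharp u\|_{r,x}+\sum_j2^{js}\omega_j\sum_{|k-j|\le3}\|\Delta_ku\|_{r,x}\lesssim\Gamma_{r,x}.
\end{equation}
For $0<t_0\le T$ and $r>0$, put
\[
\mathcal E(t)=e^{-c(t_0-t)/(2r^s)},\qquad\Theta=(1+t_0r^{-s})^{-\kappa/s},\qquad
\mathcal N=\sup_{t_0,r,x}\Theta^{-1}\int_0^{t_0}\mathcal E\,\Gamma_{r,x}\,dt .
\]
Splitting integrals at $t_0/2$ shows that
\begin{equation}\label{elem}
\int_0^{t_0}\mathcal E\,\|F\|_{L^\infty}dt\lesssim\Theta[F]_T,\qquad\int_0^{t_0}\mathcal E\,r^{-s}(1+tr^{-s})^{-\kappa/s}dt\lesssim\Theta .
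\end{equation}
In the same way $\mathcal N<\infty$, because $\bar\omega_k\le C_*2^{-k\eps}$ and so $\Gamma_{r,x}(t)\le C_*t^{\eps/s-1}$. We now bound $\mathcal N$ independently of $C_*$.

(a) Use \eqref{core} with $r=2^{-j}$ and $t_0=t$. By \eqref{P1}, \eqref{P3}, \eqref{Gam} and \eqref{elem},
\begin{equation}\label{a}
u_j(t)\lesssim\sup_x\|\Delta_ju(t)\|_{2^{-j},x}\lesssim(D+\mathcal N)(1+z_j)^{-\kappa/s}.
\end{equation}

(b) Fix $t_0,r,x$ and consider the indices with $2^{-j}\le r_*$. Let $h_j(\tau)$ be the bracket under the integral in \eqref{core}. By \eqref{P3} and \eqref{Gam},
\[
\|(h_j(\tau))_j\|_{\ell^q}\lesssim\|F(\tau)\|_{L^\infty}+\Gamma_{r,x}(\tau).
\]
Also $\|(\|\Delta_ju_0\|_{r,x})_j\|_{\ell^q}\lesssim\|u_0\|_Y$. In case ii) this follows from \eqref{P3}, applied to $u_0$ minus its mean on $B_r(x)$, and the John--Nirenberg inequality.

Since $2^{js}\ge r^{-s}$, we have $\mathcal E(t)e^{-c2^{js}(t-\tau)}\le\mathcal E(\tau)e^{-c2^{js}(t-\tau)/2}$. Multiply \eqref{core} by $2^{js}\mathcal E(t)$, integrate over $(0,t_0)$, and apply Minkowski's inequality. This gives
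\begin{equation}\label{b}
\Big\|\Big(2^{js}\int_0^{t_0}\mathcal E\,\|\Delta_ju\|_{r,x}dt\Big)_{2^{-j}\le r_*}\Big\|_{\ell^q}
\lesssim\mathcal E(0)D+\int_0^{t_0}\mathcal E\big(\|F\|_{L^\infty}+\Gamma_{r,x}\big)d\tau\lesssim\Theta(D+\mathcal N).
\end{equation}
By H\"older's inequality, the first sum in $\Gamma_{r,x}$ contributes $\lesssim\Omega(T)\Theta(D+\mathcal N)$ to $\int_0^{t_0}\mathcal E\,\Gamma_{r,x}dt$.

(c) In the second sum we use \eqref{a}. If $r<2^{-k}\le T^{1/s}$, then $\bar\omega_k\le\Omega(T)$. If $2^{-k}>T^{1/s}$, then $\bar\omega_k\lesssim\Omega(T)(T2^{ks})^{-\eps/s}$. Since $\kappa<s$ and $\eps<s$, both sums are geometric, and
\[
\sum_{2^{-k}>r_*}\bar\omega_k2^{ks}u_k\lesssim\Omega(T)(D+\mathcal N)\big(r^{-s}(1+tr^{-s})^{-\kappa/s}+T^{-1}\big).
\]
We have $T^{-1}\int_0^{t_0}\mathcal E\,dt\lesssim\min\{1,r^s/t_0\}\lesssim\Theta$. So by \eqref{elem} this sum also contributes $\lesssim\Omega(T)\Theta(D+\mathcal N)$.

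Altogether $\mathcal N\le C\Omega(T)(D+\mathcal N)$. Hence $\mathcal N\le D$ for $T\le T_0$, where $T_0\le1$ depends only on the parameters of the theorem. Then \eqref{a} and \eqref{b} bound the left side of \eqref{class} by $CD$.

In \eqref{low} we have $|S_j\LL^\sharp u(x)|\lesssim\Gamma_{2^{-j},x}$, by \eqref{P1} and \eqref{Gam}. Moreover $\mathcal E\sim1$ when $r=2^{-j}$ and $t_0=t$. Therefore
\[
\|u(t)-S_ju_0\|_{L^\infty}\lesssim D .
\]
This bounds $u(t)$ in $Y$, and in $L^\infty$ if $u_0\in L^\infty$. We may now iterate with time step $T_0/2$, as in Step 6 above. This gives the estimates of Theorem \ref{thm3} for every $T$, together with a bound for \eqref{class}.

\step{Step 2. Passing to the limit.}
For a general symbol, let $u^n$ solve the problem with symbol $\A_n$. Since $\bar e_n\to0$, Gronwall's inequality shows that $\A_n$ satisfies (A2) with $c_0/2$ for large $n$. The numbers $\bar e_l$ of $\A_n$ are $\lesssim$ those of $\A$, and they vanish for $l>n$. So Step 1 applies uniformly in $n$.

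Pass to a subsequence along which every $\Delta_ku^n$ converges weakly-$*$ in $L^\infty((0,T)\times\R^d)$. Each term of the series $\LL^\flat u^n$ and $\LL^\sharp u^n$, formed with $\A_n$, then converges weakly. The tails of these series are uniformly small when tested against $\mathbf 1_{[0,t]}\phi$ with $\phi\in\mathcal S$. For $k\to-\infty$ this follows from \eqref{mult}. For $k\to+\infty$ it follows from spectral localization in the case of $\LL^\flat$, and from \eqref{class} and $\|(\bar\omega_k)_{k>m}\|_{\ell^{q'}}\to0$ in the case of $\LL^\sharp$. By \eqref{sol}, $u^n(t)$ converges in $\mathcal S'$ for each $t$, and the limit is a solution. The bounds persist by lower semicontinuity.

\step{Step 3. Uniqueness.}
Let $u$ satisfy \eqref{class} with zero data. It suffices to consider small $T$. Then
\[
\mathcal N'=\sup_{r\ge T^{1/s},\,x}\int_0^T\Gamma_{r,x}\,dt
\]
is finite, since $\|\cdot\|_{r,x}\le C_T\|\cdot\|_{1,x}$ for $T^{1/s}\le r\le1$. Argument (a) gives $u_j\lesssim\mathcal N'$ for $2^{-j}\ge T^{1/s}$. Arguments (b) and (c), with $t_0=T$, $r\ge T^{1/s}$ and $\mathcal E\sim\Theta\sim1$, use only these values of $j$ from (a). They give $\mathcal N'\le C\Omega(T)\mathcal N'$. Hence $\mathcal N'=0$, all blocks vanish by \eqref{core}, and $u=0$ by \eqref{sol}.\qed

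\section{Optimality}

We prove Theorem \ref{thm4}. All functions depend only on the first coordinate, which we call $x$. Let $I_n=(2^{-(n+1)s},2^{-ns}]$, and note that $\varphi(2^l)=\mathbf 1_{l=0}$.

For i) and ii) we use the coercive symbols
\[
\A=|\xi|^s\begin{pmatrix}1&p\\0&1\end{pmatrix},\qquad|p(t,x,\xi)|\le1,
\]
and $2\pi$-periodic solutions $u=(u^1,u^2)$ with $u^1(0)=0$ and $F^1=0$. Then $\partial_tu^1+|D|^su^1=-p(t,x,D)|D|^su^2$. Hence
\begin{equation}\label{Q}
Q:=\frac1\pi\int_0^{2\pi}u^1(1,x)\cos x\,dx=-\frac1\pi\int_0^1e^{t-1}\int_0^{2\pi}\cos x\;p(t,x,D)|D|^su^2\,dx\,dt,
\end{equation}
and $|Q|\lesssim\|\Delta_0u(1)\|_{L^\infty}$.

\step{Proof of i).}
If $\sigma>s$, take $p=\beta_{n+3}\cos2^nx$ with $n\ge2$, and $u^2=e^{-t}\cos x$. Then $F=0$ and $\bar e_k\lesssim\beta_k$. The coefficient of $\cos(2^n+1)x$ in $u^1(1)$ has modulus
\[
\tfrac12\beta_{n+3}\int_0^1e^{-(1-t)(2^n+1)^s-t}dt\gtrsim2^{-ns}\beta_{n+3}.
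\]
So $\|u\|_1\gtrsim2^{n(\sigma-s)}\beta_{n+3}$, which is unbounded in $n$.

If $\sigma\le s$, let $\theta(z)=z(1+z)^{-1-\sigma/s}$ and take
\[
p=\sum_{n=2}^m\beta_{n+3}\cos\big((2^n+1)x\big)\varphi(2^{-n}\xi),\qquad u^2=\sum_{n=2}^m\theta(z_n)\cos2^nx .
\]
Again $\bar e_k\lesssim\beta_k$. We have $u_0=0$ and $F^2=\sum_n2^{ns}(\theta'+\theta)(z_n)\cos2^nx$, so $\D_1(F)+\D_1'(F)\lesssim1$. By \eqref{Q},
\[
|Q|\ge\frac1{2e}\sum_{n=2}^m\beta_{n+3}\int_0^{2^{ns}}\theta(z)\,dz .
\]
The integral is comparable to $n$ if $\sigma=s$, and to $2^{n(s-\sigma)}$ if $\sigma<s$. Hence $|Q|\to\infty$ as $m\to\infty$.

\step{Proof of ii).}
Let $\beta_n=\varpi_0(2^{-n})$ and
\[
p=\sum_{n=2}^m\beta_n\mathbf 1_{I_n}(t)\cos(2^n+1)x .
\]
Concavity of $\varpi_0$ gives $\varpi\lesssim\varpi_0$. On $I_n$ we have $e_k\lesssim\beta_n\mathbf 1_{k\le n+3}$, which gives (A3) and the bound for $\mu$. Take $F=0$ and $u^2=e^{-t|D|^s}h$. By \eqref{Q},
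\[
Q=-\frac1{2\pi}\int_0^{2\pi}hP\,dx,\qquad P=\sum_{n=2}^m\beta_n\big(c_n\cos2^nx+c_n'\cos(2^n+2)x\big).
\]
Here $c_n$ and $c_n'$ are the values of $\int_{I_n}e^{t-1}\lambda^se^{-t\lambda^s}dt$ at $\lambda=2^n$ and $\lambda=2^n+2$. Thus $c_n\sim1$ and $0<c_n'\le1$, and all the frequencies in $P$ are distinct.

The choice $h=\sum_{n=2}^m\cos2^nx$ has $\|h\|_{\dot B^0_{\infty,\infty}}=1$ and gives $|Q|\gtrsim\sum_{n=2}^m\beta_n$. This proves the first assertion.

For the second, take $h=\operatorname{sign}P$. A series $\sum a_n\cos\lambda_nx$ with integers $\lambda_{n+1}\ge\frac53\lambda_n$ has $L^4$ norm $\lesssim\|a\|_{\ell^2}$ \cite[Chapter V, Theorem 8.20]{Z}. Since $P$ is a sum of two such series, H\"older's inequality gives
\[
|Q|=\frac{\|P\|_{L^1}}{2\pi}\gtrsim\frac{\|P\|_{L^2}^3}{\|P\|_{L^4}^2}\gtrsim\Big(\sum_{n=2}^m\beta_n^2\Big)^{1/2}.
\]

\step{Proof of iii).}
Let $\mathbf e_n$ be the standard basis of $\mathbb C^2$, with indices modulo $2$. Let $B_n$ be the matrix with $B_n\mathbf e_n=\mathbf e_{n-1}$ and $B_n\mathbf e_{n-1}=0$. Put
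\[
\A=|\xi|^s\Big(\mathrm{Id}-\Lambda\sum_{n=0}^m\mathbf 1_{I_n}(t)\,e^{-i2^{n-1}x}\varphi(2^{-n}\xi)B_n\Big).
\]
For each $\xi$ the perturbation acts only while $t|\xi|^s\lesssim1$, so (A2) holds uniformly in $m$. On $I_n$ we have $e_k\lesssim\Lambda\mathbf 1_{k\le n+2}$. This gives (A3) and the bounds for $\mu$.

Take $F=0$ and $u_0=2^{-mb}e^{i2^mx}\mathbf e_m$, whose $\dot B^b_{\infty,\infty}$ norm is $1$. Then $u=\sum_{n=-1}^ma_n(t)e^{i2^nx}\mathbf e_n$, where $a_m=2^{-mb}e^{-t2^{ms}}$ and
\[
a_{n-1}'+2^{(n-1)s}a_{n-1}=\Lambda2^{ns}\mathbf 1_{I_n}a_n\qquad(0\le n\le m).
\]
By scaling, $a_{n-1}(2^{-ns})=c_s\Lambda\,a_n(2^{-(n+1)s})$ with a constant $c_s>0$. Choosing $c_s\Lambda=2^{b+1}$ gives $a_{-1}(1)\gtrsim2^m$.

\step{Proof of iv).}
Let $v_1=(\cos x,\sin x,0,0)$ and $v_2=(0,0,\cos2x,\sin2x)$, which are orthonormal at each point. Put
\[
P_1=\mathrm{Id}-2(v_1\otimes v_2+v_2\otimes v_1)+4v_2\otimes v_2,
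\]
and define $P_2$ by exchanging the indices. Both matrices are symmetric and uniformly positive definite. Moreover $P_1v_1+P_2v_2=-(v_1+v_2)$. For the symbol
\[
\A=|\xi|^s\big(\chi(\xi)P_1(x)+2^{-s}(1-\chi(\xi))P_2(x)\big),
\]
the function $u=e^t(v_1+v_2)$ solves \eqref{eq} with $F=0$.

\step{Proof of v).}
Let $P(\theta)=\frac34(\cos\theta+\cos2\theta)$, so that $P\ge-\frac{27}{32}$. Put
\[
a(\xi)=1+\frac1m\sum_{l=1}^mP(\lambda_l\xi_1),\qquad\A=(1-\tilde\varphi)|\xi|^s+\tilde\varphi a .
\]
Then (A2), and (A1) with $\eps=0$, hold uniformly in $m$ and $\lambda_l$. Also $\mu=0$. Applied to $u_0=\tilde\varphi(D)h$ with $h\in L^\infty$, \eqref{main1} would bound the $L^1$ norm of the kernel of $\varphi e^{-ta}$ uniformly in $t$, $m$ and $\lambda_l$.

Fix $t$ and write $e^{-tP(\theta)/m}=\sum_n\gamma_ne^{in\theta}$. Then $\sum_n|\gamma_n|=1+\frac{3t}{2m}+O_t(m^{-2})$. Multiplying a symbol by $e^{-tP(\lambda\xi_1)/m}$ replaces its kernel by a combination of translates with spacing $\lambda$. As $\lambda\to\infty$, this multiplies the $L^1$ norm by $\sum_n|\gamma_n|$. Choosing $\lambda_1,\dots,\lambda_m$ successively large, we make the $L^1$ norm of the kernel of $\varphi e^{-ta}$ at least
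\[
\tfrac12\|\check\varphi\|_{L^1}\,e^{-t}\Big(\sum_n|\gamma_n|\Big)^m .
\]
As $m\to\infty$ this tends to $\frac12\|\check\varphi\|_{L^1}e^{t/2}$, which is unbounded in $t$.\qed

\section{Comments}

1) The optimality statements concern the class of all systems satisfying (A1) and (A2). The examples in Theorem \ref{thm4} i)--iii) are not symmetric, and we do not claim that the same thresholds are necessary for symmetric symbols. For scalar operators with a maximum principle, the $L^\infty$ bound needs no modulus of continuity at all. When $s=2$, the examples in ii) are strongly parabolic differential systems in one dimension.

\smallskip\noindent
2) We do not know whether Theorem \ref{thm3} ii) holds with $X=W$. We also have not treated conditions of mean oscillation type, so Theorem \ref{thm3} does not contain the results of \cite{DKL}.

\section{Appendix}

We prove \eqref{P1}--\eqref{P3} for $X=H^\nu$. Let $W_r(y)=r^{-d}\langle y/r\rangle^{-d-2\eps}$, so that $\|h\|_{r,x}^2=(W_r*|h|^2)(x)$. Inequality \eqref{P1} is the Cauchy--Schwarz inequality, since $2\nu-2\eps=d+2\eps$.

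For \eqref{P2} it suffices to show that $W_\rho*W_r\lesssim W_r$ when $\rho\le8r$. This is clear at points with $|x|\le r$. If $|x|>r$, use $W_r(x-y)\lesssim W_r(x)$ for $|y|\le|x|/2$, and $W_\rho(y)\lesssim W_r(x)$ for $|y|>|x|/2$.

For \eqref{P3}, let $\psi=W_r(x-\cdot)^{1/2}$. Then
\[
|\psi(y)-\psi(y')|\lesssim\psi(y')\frac{|y-y'|}r\Big\langle\frac{y-y'}r\Big\rangle^{d+1}.
\]
By Young's inequality, $\|\psi\Delta_jh-\Delta_j(\psi h)\|_{L^2}\lesssim(2^jr)^{-1}\|\psi h\|_{L^2}$ whenever $2^jr\ge1$. These errors are square summable in $j$. Finally, $\sum_j\|\Delta_j(\psi h)\|_{L^2}^2\le\|\psi h\|_{L^2}^2$ by Plancherel's theorem.

\end{document}
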